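\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\m}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Todd classes of cones over flag varieties and Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local ring is a \emph{Roberts ring} if its Todd class has only a
top-dimensional component, and a \emph{numerically Roberts ring} if this
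holds modulo numerical equivalence. Kurano and Singh found the Grassmannians
whose affine cones are Roberts rings. We solve the same problem, over any
field, for every flag variety $G/P$ with every ample line bundle, and for
every Schubert variety in a Grassmannian. We also answer their question on
Pfaffian rings: such a ring is numerically Roberts only if it is a complete
intersection.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a quotient of a regular local ring, and let $M$ and $N$ be finitely
generated $A$-modules of finite projective dimension whose tensor product has
finite length. The vanishing problem asks whether Serre's intersection
multiplicity
$$
\chi(M,N)=\sum_i(-1)^i\ell(\Tor_i^A(M,N))
$$
is zero when $\dim M+\dim N<\dim A$. Roberts \cite{Ro} proved that it is,
provided the Riemann-Roch map sends $[A]$ to the fundamental class
$[\Spec A]_{\dim A}$. Rings with this property are called \emph{Roberts rings}
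\cite{Ku2}. It is enough that the two classes be numerically equivalent, and
then $A$ is called a \emph{numerically Roberts ring} \cite{Ku3}. Every complete
intersection is a Roberts ring. Among cones over Grassmannians there is just
one further example:

\begin{theorem}[Kurano--Singh \cite{KS}]\label{KS}
The affine cone of the Grassmannian $G_d(n)$ in its Pl\"ucker embedding is a
Roberts ring exactly when $d\in\{1,n-1\}$ or $(d,n)\in\{(2,4),(3,6)\}$.
\end{theorem}

We prove two classifications, each of which contains this one. Throughout,
$K$ is an arbitrary field, and the \emph{affine cone} of a projective variety
is its homogeneous coordinate ring localized at the homogeneous maximal ideal.
A \emph{flag variety} is a quotient $G/P$, where $G$ is a split semisimple
group over $K$ and $P\ne G$ is a smooth parabolic subgroup. We write $Q^n$ for
the split quadric of dimension $n\ge3$, and $OG(k,N)$ and $SG(k,N)$ for the
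varieties of isotropic $k$-planes in a split orthogonal or symplectic space of
dimension $N$. Maximal parabolic subgroups are numbered as in Bourbaki.

\begin{theorem}\label{flag}
Let $A$ be the affine cone of a flag variety $X$, embedded by an ample line
bundle $L$. Then $A$ is a Roberts ring if and only if $c_1(L)$ is a rational
multiple of $c_1(X)$ and $X$ is one of the following:
\begin{enumerate}
\item a full flag variety $G/B$, with $G$ any split semisimple group;
\item $\PP^n$, $Q^n$, $SG(3,6)$ or $\mathsf G_2/P_2$;
\item the product of $\PP^1$ with a variety in \textup{(2)};
\item $G_3(6)$, $SG(4,8)$, $SG(5,10)$, $OG(4,9)$, $OG(5,11)$ or
$\mathsf E_7/P_7$.
\end{enumerate}
In all other cases $A$ is not even a numerically Roberts ring.
\end{theorem}

For a nonempty partition $\lambda$, let $X_\lambda$ be the corresponding
Schubert variety of dimension $|\lambda|$ in a Grassmannian, with the Pl\"ucker
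embedding. A rectangle with $d$ rows and $e$ columns gives $G_d(d+e)$. Every
other $X_\lambda$ is singular.

\begin{theorem}\label{schubert}
The affine cone of $X_\lambda$ is a Roberts ring if and only if $\lambda$ or
its transpose is one of the following:
\begin{enumerate}
\item a single row, $(2,2)$ or $(3,3,3)$;
\item $(e,\dots,e,e-1)$, with $e\ge2$ and at least two parts;
\item $(3,2,1)$, $(4,3,2)$, $(4,3,2,1)$ or $(5,4,3,2,1)$.
\end{enumerate}
In all other cases it is not even a numerically Roberts ring.
\end{theorem}

Apart from Theorem~\ref{KS}, the closest earlier result is Kurano's theorem
that a generic determinantal ring is a Roberts ring only if it is a complete
intersection \cite{Ku2}; this covers Segre embeddings of $\PP^u\times\PP^v$.
Several related computations appear in other settings. Case (1) of
Theorem~\ref{flag} amounts to the classical formula $\td(G/B)=e^{c_1/2}$, see
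\cite{BH}. Low-degree Chern characters of flag varieties of Picard number one
are computed in \cite{AC,ABC}, where the families $OG(k,3k+2)$ and $SG(k,3k-2)$
of our proof already stand out. The identities of Landsberg and Manivel
\cite{LM} for Legendrian varieties imply the vanishing that we need for
$SG(3,6)$, $G_3(6)$, $OG(5,11)$ and $\mathsf E_7/P_7$. An analogous topological
problem, the stable parallelizability of homogeneous spaces, is studied in
\cite{SW}.

Kurano and Singh deduced from Theorem~\ref{KS} that a Pfaffian ring is a
Roberts ring only if it is a complete intersection. Their proof uses
localization, and they left open whether the rings defined by Pfaffians of
size at least six can be numerically Roberts in other cases
\cite[Remark~5.2]{KS}. We show in \S\ref{pfaff} that they cannot.

\section{Background}

All Chow groups and $K$-groups have rational coefficients. We write $K^0$ and
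$G_0$ for the Grothendieck groups of vector bundles and of coherent sheaves,
and $\tau\colon G_0\to A_*$ for the Riemann-Roch isomorphism of
\cite[Chapter~18]{Fu}.

\subsection*{Roberts rings and Dutta multiplicity}

Let $(A,\m)$ be a local domain essentially of finite type over $K$. It is a
Roberts ring if $\tau_A([A])=[\Spec A]$, and this property passes to
localizations \cite{Ku2}. Let $K_0^\m(A)$ be the Grothendieck group of bounded
complexes of finite free modules with homology of finite length. For
$\gamma\in K_0^\m(A)$, the \emph{Dutta multiplicity} is
$$
\chi_\infty(\gamma)=\chi\bigl(\gamma\otimes\tau_A^{-1}[\Spec A]\bigr).
$$
By \cite[Theorem~6.4]{Ku3}, $A$ is numerically Roberts if and only if
$\chi_\infty(\gamma)=\chi(\gamma)$ for all $\gamma$.

\subsection*{Affine cones}

Let $Y=\Proj R$ be a projective variety, possibly singular, with affine cone
$A=R_\m$, and set $h=c_1(\cO_Y(1))$. Put $C=\Spec R$ and $U=C\setminus\{\m\}$.
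The vertex has class zero in $G_0(C)$ and in $A_*(C)$, so these groups agree
with those of $U$. Pulling back along $U\to Y$ and localizing gives maps
$$
\xi\colon G_0(Y)\to G_0(A),\qquad \xi\colon A_*(Y)\to A_*(A),
$$
as in \cite{Ku1}. Both $\cO_Y(1)$ and the relative tangent bundle are trivial
on $U$. Hence $\xi$ kills $hA_*(Y)$, and $\tau_A\xi=\xi\tau_Y$ by
\cite[Theorem~18.3]{Fu}.

The following construction is that of Roberts and Srinivas \cite{RS}. We give
the proof because we need it for singular $Y$.

\begin{lemma}\label{RS}
Suppose that $\beta\in K^0(Y)$ satisfies $[\cO_Y(1)]\beta=\beta$. Then there is
$\gamma\in K_0^\m(A)$ with
$$
\chi(\gamma)=\chi(Y,\beta)=\int\ch(\beta)\cap\tau_Y([\cO_Y]),\qquad
\chi_\infty(\gamma)=\int\ch(\beta)\cap[Y].
$$
\end{lemma}

\begin{proof}
Let $\pi\colon Z\to C$ be the blow-up of the vertex. It is a line bundle
$q\colon Z\to Y$, whose zero section $Y$ has ideal $q^*\cO_Y(1)$ and complement
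$U$. The class
$$
\beta'=q^*\beta\otimes[q^*\cO_Y(1)\to\cO_Z]\in K_0(Z\text{ on }Y)
$$
maps to zero in $K^0(Z)$. The localization sequence
$K_1(U)\to K_0(Z\text{ on }Y)\to K^0(Z)$ is exact \cite[Theorem~7.4]{TT}, so
$\beta'$ is the boundary of some $u\in K_1(U)$. Let $\gamma$ be the boundary of
$u$ in $K_0(C\text{ on }\m)$, localized at $\m$.

Let $M$ be a finitely generated graded $R$-module. The sheaves $M$ on $C$ and
$q^*\widetilde M$ on $Z$ have the same restriction to $U$. Thus
$u\otimes M|_U\in G_1(U)$ has boundary $\gamma\otimes M$ in $G_0(\Spec R/\m)$,
and boundary $\beta\otimes\widetilde M$ in $G_0(Y)$. Boundary maps commute with
$\pi_*$, so $\chi(\gamma\otimes\xi z)=\chi(Y,\beta\otimes z)$ for all
$z\in G_0(Y)$. Now take $z=[\cO_Y]$ and $z=\tau_Y^{-1}[Y]$.
\end{proof}

\begin{proposition}\label{criterion}
Let $Y$ be a Schubert variety in a projectively embedded flag variety $X$; we
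allow $Y=X$. For the affine cone $A$ of $Y$, the following are equivalent:
\begin{enumerate}
\item $\tau_Y([\cO_Y])-[Y]\in hA_*(Y)$;
\item $A$ is a Roberts ring;
\item $A$ is a numerically Roberts ring.
\end{enumerate}
\end{proposition}

\begin{proof}
Applying $\xi$ shows that (1) implies (2), and (2) implies (3). Suppose that
(1) fails. The Schubert classes contained in $Y$ form a basis of $A_*(Y)$, and
part of a basis of $A_*(X)$. By Poincar\'e duality on $X$, there is
$b\in K^0(X)$ such that $\ch(b)$ pairs to zero with $hA_*(Y)$, but not with
$\tau_Y([\cO_Y])-[Y]$.

The subspace $N\subset\CH(X)$ orthogonal to $A_*(Y)$ has as a basis the classes
of the opposite Schubert varieties $X^w$ disjoint from $Y$. For these, the
class $[\cO_{X^w}]$ restricts to zero in $K^0(Y)$. So the elements
$\ch(\cO_{X^w})$ lie in $N$, and their leading terms show that they too form a
basis of $N$. Since $(e^h-1)\ch(b)\in N$, the class $([\cO(1)]-1)b$ restricts to
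zero in $K^0(Y)$. Lemma~\ref{RS}, with $\beta=b|_Y$, shows that (3) fails.
\end{proof}

\section{Vector bundles}

For a vector bundle $E$ with Chern roots $\alpha_i$, set
$s_j(E)=\sum\alpha_i^j$. Let
$$
f(x)=\frac{x}{2\sinh(x/2)},\qquad -\log f(x)=\sum_{j=2,4,\dots}\theta_jx^j .
$$
Here $j\cdot j!\,\theta_j$ is the $j$th Bernoulli number, so $\theta_2=1/24$ and
$\theta_j\ne0$ for every even $j>0$. We have
\begin{equation}\label{td}
\td(E)=e^{c_1(E)/2}\prod_if(\alpha_i)
=\exp\Bigl(\frac{c_1(E)}2-\sum_{j=2,4,\dots}\theta_js_j(E)\Bigr).
\end{equation}
For variables $x_1,\dots,x_d$ we write $p_j=p_j(x)=\sum x_i^j$, with $p_0=d$.
The binomial theorem gives
\begin{equation}\label{sums}
\begin{aligned}
\sum_{i<k}(x_i-x_k)^j&=\frac12\sum_{l=0}^j(-1)^l\binom jlp_lp_{j-l}
\qquad(j\text{ even}),\\
\sum_{i<k}(x_i+x_k)^j&=\frac12\sum_{l=0}^j\binom jlp_lp_{j-l}-2^{j-1}p_j.
\end{aligned}
\end{equation}

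\section{Flag varieties}

Let $X=G/P$. Denote by $\Phi$ and $W$ the root system and Weyl group of $G$,
and by $\Psi$ and $W_P$ those of a Levi subgroup of $P$. Let $\ft$ be the
rational span of the coroots of $G$. Borel's presentation \cite{BH,De} is
$$
\CH(X)=\Q[\ft]^{W_P}/J,
$$
where $J$ is generated by the homogeneous $W$-invariants of positive degree.
The class $h$ is a $W_P$-invariant linear form on $\ft$, and the Chern roots of
$T_X$ are the elements of $\Phi^+\setminus\Psi^+$. Put
$$
q_j=\sum_{\alpha\in\Psi^+}\alpha^j .
$$
For even $j>0$ the corresponding sum over $\Phi^+$ lies in $J$, so
$s_j(T_X)=-q_j$ in $\CH(X)$. For $i=1,2$ consider the condition
$$
(R_i)\qquad q_j\in J+(h^i)\quad\text{for all even }j>0.
$$
By Proposition~\ref{criterion} and \eqref{td}, the cone is a Roberts ring, or
equivalently a numerically Roberts ring, if and only if $c_1(X)\in\Q h$ and
$(R_1)$ holds. So we must find the varieties that satisfy $(R_1)$.

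\medskip
\noindent\emph{Proof of Theorem~\ref{flag}.}
If $\Psi$ is empty, then $X=G/B$ and all $q_j$ are zero. Assume that $\Psi$ is
not empty and that $(R_1)$ holds. Write $X=X_1\times\dots\times X_r$, where each
$X_i$ is a flag variety of a simple group, and let $\ft_i$, $\Psi_i$ and
$h_i\neq0$ be the corresponding parts of $\ft$, $\Psi$ and $h$. Let $Q_i$ be a
positive definite invariant quadratic form on $\ft_i$. In degree two, $(R_1)$
says that
\begin{equation}\label{deg2}
q_2=\sum_ia_iQ_i+hg
\end{equation}
for some $a_i\in\Q$ and some linear form $g=\sum g_i$.

Suppose that $\Psi_i\ne\emptyset$. On the hyperplane $\ker h_i\subset\ft_i$ we
have $q_2=a_iQ_i$. This hyperplane contains the coroots of $\Psi_i$, where $q_2$
is positive. So $a_i>0$ and $q_2$ is definite on $\ker h_i$. It follows that
$\rank\Psi_i=\dim\ft_i-1$, that is, the parabolic subgroup defining $X_i$ is
maximal. Taking the trace of $q_2$ on the span of an irreducible component
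$\Psi'$ of $\Psi_i$, we also find that
\begin{equation}\label{kappa}
\kappa(\Psi')=\frac1{\rank\Psi'}\sum_{\alpha\in\Psi'\cap\Phi^+}(\alpha,\alpha)
\quad\text{is the same for all }\Psi'.
\end{equation}

Now let $r\ge2$, with $\Psi_1\neq\emptyset$. The mixed terms of \eqref{deg2}
give $h_ig_k+g_ih_k=0$ for $i\ne k$. Hence $g_i=b_ih_i$, with $b_i+b_k=0$ for
$i\neq k$. The restriction of $q_2$ to $\ft_i$ is degenerate and equals
$a_iQ_i+b_ih_i^2$, so $b_i<0$ whenever $\Psi_i\ne\emptyset$. In particular
$b_1<0$, which forces $r=2$, $b_2>0$ and $\Psi_2=\emptyset$. Then
$a_2Q_2+b_2h_2^2=0$, so $\dim\ft_2=1$ and $X_2=\PP^1$. Finally
$$
\CH(X_1\times\PP^1)/(h)=\CH(X_1)/(h_1^2),
$$
so $X_1\times\PP^1$ satisfies $(R_1)$ if and only if $X_1$ satisfies $(R_2)$.
The theorem therefore follows from the next lemma. \qed

\begin{lemma}\label{maximal}
Let $G$ be simple and $P$ maximal. Then $(R_1)$ holds exactly for the varieties
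in \textup{(2)} and \textup{(4)} of Theorem~\ref{flag}, and $(R_2)$ holds
exactly for those in \textup{(2)}.
\end{lemma}

\begin{proof}
Normalize the invariant form $Q$ so that long roots of $\Phi$ have squared
length $2$. In standard coordinates, \eqref{sums} gives the following values
for a classical factor of $\Psi$:
$$
\begin{array}{c|c|c}
&\kappa&\text{contribution to }q_4\\ \hline
\mathfrak{sl}_k&k&kp_4-4p_1p_3+3p_2^2\\
\mathfrak{so}_M&M-2&(M-8)p_4+6p_2^2\\
\mathfrak{sp}_M&(M+2)/2&(M+8)p_4+6p_2^2
\end{array}
$$
If the roots of $\mathfrak{sl}_k$ have squared length $1$, as in type
$\mathsf C$, then $\kappa=k/2$ instead. Also $\kappa(\mathsf E_6)=12$ and
$\kappa(\mathsf E_7)=18$. In types $\mathsf F$ and $\mathsf E$, the Dynkin
diagrams show that every reducible $\Psi$ violates \eqref{kappa}. We use the
usual identifications $G_2(4)=Q^4$, $\mathsf G_2/P_1=Q^5$ and
$\mathsf D_{n+1}/P_{n+1}=OG(n,2n+1)$. Then \eqref{kappa} leaves these cases:
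\begin{enumerate}
\item[(a)] $\PP^n$, $Q^n$ and $\mathsf G_2/P_2$;
\item[(b)] $SG(n,2n)$ and $OG(n,2n+1)$ for $n\ge3$;
\item[(c)] $G_3(6)$;
\item[(d)] $G_k(2k)$ for $k\ge4$, $OG(k,3k+2)$ for $k\ge2$, and $SG(k,3k-2)$ for
even $k\ge4$;
\item[(e)] types $\mathsf F$ and $\mathsf E$, with $\Psi$ irreducible and
classical;
\item[(f)] $\mathsf E_8/P_8$ and $\mathsf E_7/P_7$.
\end{enumerate}
Put $[m]=1+z+\dots+z^{m-1}$. The ring $\CH(X)$ is the same as over $\mathbb C$,
so the hard Lefschetz theorem applies. Thus if its Poincar\'e polynomial is a
sum of terms $z^i[\dim X+1-2i]$, then $\CH(X)/(h)$ is concentrated in the
degrees $i$ that occur.

\smallskip
(a) For $\PP^n$ and $Q^n$, the class $s_j(T_X)$ is $(n+1)h^j$ and
$(n+2-2^j)h^j$ respectively, with $h$ the hyperplane class. For
$\mathsf G_2/P_2$ we have $\CH(X)=\Q[h]/(h^6)$. So $(R_2)$ holds.

\smallskip
(b) Here $\Q[\ft]^{W_P}$ is the polynomial ring $\Q[p_1,\dots,p_n]$, the ideal
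$J$ is $(p_2,p_4,\dots)$, and $(h)=(p_1)$. By \eqref{sums},
$$
q_4\equiv-4p_1p_3\pmod J,\qquad q_6\equiv-10p_3^2\pmod{J+(h)}.
$$
So $(R_2)$ fails for $n\ge4$, and $(R_1)$ fails for $n\ge6$. For $n=3,4,5$ the
Poincar\'e polynomial $\prod_{i=1}^n(1+z^i)$ equals
$$
[7]+z^3,\qquad[11]+z^3[5],\qquad[16]+z^3[10]+z^5[6].
$$
Hence $\CH(X)/(h)$ is zero in positive even degrees, and $(R_1)$ holds. For
$n=3$ the even part of $\CH(X)$ is spanned by powers of $h$, so $(R_2)$ holds.
Note that $OG(3,7)=Q^6$.

\smallskip
(c) In this case and the next, $x$ and $y$ denote the coordinates of the two
Levi factors. For $G_3(6)$ we have $p_j(y)=-p_j(x)$ in $\CH(X)$. This ring is
generated by $p_1(x),p_2(x),p_3(x)$, and its only relation of degree at most
four is $p_1^4+3p_2^2+8p_1p_3=0$. Therefore
$$
q_2=-2p_1^2,\qquad q_4=6p_2^2-8p_1p_3=-2p_1^4-24p_1p_3 ,
$$
and $(R_2)$ fails. The Poincar\'e polynomial is $[10]+z^2[6]+z^3[4]$, so $(R_1)$
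need only be checked in degree two, where it holds.

\smallskip
(d) We evaluate $q_4$ at a complex point where $h$ and the $W$-invariants of
degrees $1$ to $4$ vanish. For $G_k(2k)$ take $x=(1,-1,0,\dots,0)$, and $y$ with
$(p_1,p_2,p_3,p_4)=(0,-2,0,-2)$; then $q_4=24$. For $SG(k,3k-2)$ take $x$ with
$(p_1,p_2,p_4)=(0,-1,-1)$, and $y=(1,0,\dots,0)$; then $q_4=15$. For
$OG(k,3k+2)$ take $x=(1,-1,0,\dots,0)$, and $y=(y_1,y_2,0,\dots,0)$ with
$p_2=p_4=-2$; then $q_4=48$. When $k=2$ there is one more invariant,
$x_1x_2y_1y_2$. It changes sign with $y_2$ while $q_4$ does not, so we add the
evaluations at $\pm y_2$. In each case $q_4\notin J+(h)$.

\smallskip
(e) The possible $\Psi$ are $\mathsf B_3$, $\mathsf C_3$, and $\mathsf A_n$,
$\mathsf D_n$ for $n=5,6,7$. The only basic $W$-invariant of degree at most four
is $Q$, which restricts to a multiple of $p_2$ on $\ker h$. By the table, $q_4$
restricts to $cp_4+c'p_2^2$ with $c\ne0$. This is not divisible by $p_2$, so
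$(R_1)$ fails.

\smallskip
(f) Let $\Sigma$ be a root system of type $\mathsf E$, and put
$\kappa=\kappa(\Sigma)$. In the complex span of a subsystem $\mathsf A_2$, take
the point $v=(1,\omega,\omega^2)$, with $\omega$ a primitive cube root of unity.
Then $Q(v)=0$, and $\alpha(v)^6=-27$ for the three positive roots of
$\mathsf A_2$. Every other positive root restricts on this plane to $0$ or to
some $\pm x_i$. If $N$ of them have nonzero restriction, the trace of
$\sum_{\Sigma^+}\alpha^2=\kappa Q$ on the plane gives $2\kappa=6+2N/3$. Hence
\begin{equation}\label{sextic}
\sum_{\alpha\in\Sigma^+}\alpha(v)^6=-81+N=3\kappa-90.
\end{equation}
This is nonzero for $\mathsf E_6$ and $\mathsf E_7$. Since $Q$ is the only basic
invariant of $\mathsf E_8$ of degree at most six, $(R_1)$ fails for
$\mathsf E_8/P_8$.

The Poincar\'e polynomial of $\mathsf E_7/P_7$ is $[28]+z^5[18]+z^9[10]$, so
$(R_1)$ holds. By \eqref{sextic}, we may take $Q$ and $F=\sum_{\Phi^+}\alpha^6$
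as the basic invariants of degree at most six. If $(R_2)$ held, we would have
$q_6=aF+Qg+h^2g'$, and $a\ne0$ by \eqref{sextic} for $\Psi=\mathsf E_6$. Let
$v'=(1,\zeta,\dots,\zeta^4,0)$ in the span of $\mathsf A_5\subset\mathsf E_6$,
with $\zeta$ a primitive fifth root of unity. Then $Q(v')=h(v')=0$.
Differentiating at $v'$ in the direction orthogonal to $\ker h$ gives
$\sum\alpha(v')^5=0$, the sum being over the $27$ roots in
$\Phi^+\setminus\Psi^+$. Up to a common sign, these roots restrict to the
weights $x_i$ (twice each) and $-x_i-x_k$ $(i<k)$ of $\mathsf A_5$. By
\eqref{sums} the sum is $\pm12p_5(v')=\pm60$. So $(R_2)$ fails.
\end{proof}

\begin{remark}
The proof shows that the cone over a flag variety is a Roberts ring as soon as
its Todd class vanishes in codimensions $1$, $2$, $4$ and $6$. The example
$SG(6,12)$ shows that codimension $6$ is needed.
\end{remark}

\section{Schubert varieties}

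Let $\lambda$ have $d$ nonzero parts, and set $e=\lambda_1$ and $n=d+e$. For a
complete flag $F_\bullet$ in $K^n$,
$$
X=X_\lambda=\{V\in G_d(n):\dim(V\cap F_{m_k})\ge k\text{ for all }k\},
\qquad m_k=\lambda_{d+1-k}+k.
$$
Transposing $\lambda$ does not change the cone. Let $x_1,\dots,x_d$ be the
Chern roots of $V^\vee$, so that $h=p_1$. For $\mu\in\mathbb N^d$ put
$$
\sigma_\mu=\det\bigl(x_i^{\mu_k+d-k}\bigr)\Big/\prod_{i<k}(x_i-x_k).
$$
If $\mu$ is a partition, then $\sigma_\mu=0$ for $\mu_1>e$, and otherwise
$\sigma_\mu=[X_\nu]$, where $\nu$ is the complement of $\mu$ in the $d\times e$
rectangle \cite[\S14.7]{Fu}. We identify $A_*(X)$ with the ideal of
$\CH(G_d(n))$ spanned by the $[X_\nu]$ with $\nu\subseteq\lambda$. By the
Murnaghan--Nakayama rule \cite[I.3, Example~11]{Ma}, $p_j[X_\nu]$ is obtained
by removing from $\nu$ a border strip of size $j$ in all possible ways; a strip
with $i$ rows has sign $(-1)^{i-1}$.

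\medskip
\noindent\emph{Proof of Theorem~\ref{schubert}.}
We use Proposition~\ref{criterion}, which also gives the last assertion of the
theorem.

Suppose that two consecutive removable boxes of $\lambda$ are $u$ rows and $v$
columns apart, and let $\nu$ be obtained by removing the border strip that
joins them. In the standard chart around the coordinate subspace indexed by
$\nu$, one of the essential Schubert conditions says that a block has rank at
most one, and the others say that blocks vanish. So this chart of $X$ is the
product of an affine space and the variety of $(u+1)\times(v+1)$ matrices of
rank at most one; see also \cite{BP}. If the cone of $X$ is a Roberts ring,
then by localization so is the Segre cone of $\PP^u\times\PP^v$ over an
extension of $K$. Theorem~\ref{flag} then gives $u=v=1$. We may thus assume
that $\lambda$ is a rectangle with a staircase removed:
$$
[X]=\sigma_\delta,\qquad\delta=(r,r-1,\dots,1,0,\dots,0),\qquad
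a=d-r\ge1,\quad b=e-r\ge1.
$$

The case $r=0$ is Theorem~\ref{KS}. If $r=1$, then $X$ is a hyperplane section
of $G_d(n)$, and $A_*(X)$ consists of all classes of positive codimension in
$G_d(n)$. Hence
$$
\tau_X([\cO_X])=(1-e^{-h})\td(G_d(n))\in[X]+hA_*(X),
$$
and the cone is a Roberts ring. These are cases (1) and (2) of the theorem.
From now on $r\ge2$ and, after transposing, $a\le b$.

We use a resolution $\pi\colon Z\to X$ of Kempf--Laksov type \cite{KL}:
$$
Z=\{V_1\subset\dots\subset V_r\subset V:\ \dim V_k=k,\ V_k\subset F_{m_k}\},
\qquad m_k=b+2k-1.
$$
This is a Schubert variety in a partial flag variety, so $R\pi_*\cO_Z=\cO_X$ by
\cite[Theorem~3.3.4]{BK}. Thus $\tau_X([\cO_X])=\pi_*\td(Z)$. It is also a tower
of Grassmann bundles, and in $K^0(Z)$ we have
\begin{equation}\label{TZ}
T_Z=\sum_{k\le r}(V_k/V_{k-1})^\vee\otimes(F_{m_k}/V_k)
+(V/V_r)^\vee\otimes(K^n/V).
\end{equation}
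Order the Chern roots so that $x_k=c_1((V_k/V_{k-1})^\vee)$ for $k\le r$. The
class of $Z$ in the partial flag variety is $\prod_{k\le r}x_k^{n-m_k}$, and
$n-m_k=\delta_k+d-k$. Pushing forward from a full flag bundle is
antisymmetrization followed by division by $\prod_{i<k}(x_i-x_k)$. Therefore,
for a Schur polynomial $S_\nu$,
\begin{equation}\label{push}
\pi_*\bigl(x_1^{\alpha_1}\cdots x_r^{\alpha_r}S_\nu(x_{r+1},\dots,x_d)\bigr)
=\sigma_{(r+\alpha_1,\dots,1+\alpha_r,\nu)}.
\end{equation}

From \eqref{TZ} we get $c_1(Z)=(d+b)h$ and
$$
s_2(T_Z)=h^2+\sum_{k\le r}(m_k-d)x_k^2+(e-a)\sum_{k>r}x_k^2
+\Bigl(\sum_{k>r}x_k\Bigr)^2.
$$
By \eqref{push}, $\pi_*$ kills $x_2^2,\dots,x_r^2$ and
$S_{(2)}(x_{r+1},\dots,x_d)$, because the determinants have two equal columns.
Hence
$$
\pi_*s_2(T_Z)=h^2[X]+(b+1-a-r)H+(a+1-b-r)H',
$$
where $H=\sigma_{(r+2,r-1,\dots,1)}$ is zero exactly when $b=1$, and
$H'=\sigma_{(r,\dots,1,1,1)}$, with $r+2$ parts, is zero exactly when $a=1$.

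For $1\le i,k\le r+1$ with $i\ne k$, let $D_i$ and $D_{ik}$ be the classes
obtained from $\delta$ by adding a box in row $i$, or in rows $i$ and $k$. The
$D_i$ span the codimension one part of $A_*(X)$, and the coefficient of $D_{ik}$
in $h\sum u_iD_i$ is $u_i+u_k$. As $r+1\ge3$, these coefficients all vanish only
if every $u_i$ is zero. So no nonzero combination of $H$ and $H'$ lies in
$hA_*(X)$. If the cone is a Roberts ring, we must therefore have
$$
(b=1\text{ or }b+1=a+r)\quad\text{and}\quad(a=1\text{ or }a+1=b+r).
$$
Since $r\ge2$ and $a\le b$, this means that $a=1$ and $b\in\{1,r\}$.
Equivalently, $d=r+1\ge3$ and $n\in\{2d,\,3d-2\}$.

In these cases $m_k=n-2(d-k)$ for all $k\le d$, and \eqref{TZ} gives
$$
\td(Z)=e^{(d+b)h/2}\prod_kf(x_k)^{m_k}\prod_{i<k}f(x_i-x_k)^{-1}.
$$
Put $y_k=2\sinh(x_k/2)$, so that
$f(x_k)^{m_k}x_k^{n-m_k}=f(x_k)^ny_k^{2(d-k)}$. The antisymmetrization of
$\prod y_k^{2(d-k)}$ is
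$$
\prod_{i<k}(y_i^2-y_k^2)
=\prod_{i<k}\frac{(x_i-x_k)(x_i+x_k)}{f(x_i-x_k)f(x_i+x_k)},
$$
and $[X]=\sigma_\delta=\prod_{i<k}(x_i+x_k)$. We conclude that
\begin{equation}\label{tauX}
\tau_X([\cO_X])=\exp\Bigl(\frac{(d+b)h}2-\sum_{j=2,4,\dots}\theta_jt_j\Bigr)[X],
\end{equation}
where $t_j=np_j-\sum_{i<k}\bigl(2(x_i-x_k)^j+(x_i+x_k)^j\bigr)$. By
\eqref{sums},
\begin{gather*}
t_2\equiv(n-3d+2)p_2,\qquad t_4\equiv(n-3d+8)p_4-9p_2^2\pmod{p_1},\\
t_6\equiv10p_3^2\pmod{p_1,p_2,p_4,p_6}.
\end{gather*}
The remaining calculations are collected in a lemma.

\begin{lemma}\label{young}
Let $d\ge3$ and $\delta=(d-1,\dots,1,0)$.
\begin{enumerate}
\item If $n=2d$, then $p_j[X]=0$ for all even $j>0$.
\item If $n=2d$ and $d\ge6$, then $p_3^2[X]\notin hA_*(X)$.
\item If $n=7$ and $d=3$, then $A_i(X)=hA_{i+1}(X)$ for $i=1,3,5$.
\item If $n=3d-2$ and $d\ge4$, then $(2p_4-3p_2^2)[X]\notin hA_*(X)$.
\end{enumerate}
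\end{lemma}

Granting the lemma, we finish the proof of the theorem. Let $n=2d$, so that
$\lambda=(d,d-1,\dots,1)$. If $d\le5$, case (b) of Lemma~\ref{maximal} shows that
every $t_j$ lies in $(p_1,p_2,p_4,\dots)$. By (1) and \eqref{tauX}, the cone is
a Roberts ring. If $d\ge6$, the codimension six part of \eqref{tauX} is
$-10\theta_6p_3^2[X]$ modulo $hA_*(X)$, which is nonzero by (2).

Let $n=3d-2$. Modulo $hA_*(X)$, the class $\tau_X([\cO_X])-[X]$ has terms only
in even codimensions at least four. If $d=3$, then $\lambda=(4,3,2)$ and
$\dim X=9$, so these terms vanish by (3). If $d\ge4$, the codimension four term
is nonzero by (4). \qed

\begin{proof}[Proof of Lemma~\ref{young}]
(1) The determinant defining $\sigma_\delta$ has exponents $2d-2,\dots,2,0$.
Multiplication by $p_j$ adds $j$ to one exponent at a time. For even $j$, this
produces either a repeated exponent or one that is at least $n$. Both give zero.

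\smallskip
(2) Form $\nu_0$ from $\lambda=(d,\dots,1)$ by shortening rows $1,2,3$ to length
$d-3$ and rows $4,5,6$ to length $d-6$. Then $\lambda/\nu_0$ consists of two
copies of $(3,2,1)$ with no common row or column. The span of the $[X_\nu]$ with
$\nu\not\supseteq\nu_0$ is stable under all $p_j$. The quotient of $A_*(X)$ by
this span is $M\otimes M$, where $M=A_*(X_{(3,2,1)})$. Since border strips are
connected, $p_j$ acts on it as $p_j\otimes1+1\otimes p_j$. The image of $[X]$ is
$w\otimes w$, with $w=[X_{(3,2,1)}]$.

Let $\deg\colon M\to\Q$ be the degree, so that $\deg[X_\nu]$ is the number of
standard tableaux of shape $\nu$. On the codimension six part of $M\otimes M$,
define
$$
\phi(z\otimes z')=(-1)^{\dim z}\deg(z)\deg(z').
$$
If $z\otimes z'$ has codimension five, both factors have positive dimension, so
$\phi(hz\otimes z'+z\otimes hz')=0$. On the other hand
$$
\deg w=16,\qquad p_3w=-[X_{(3)}]-[X_{(1,1,1)}],\qquad p_3^2w=-2[X_\emptyset].
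$$
Hence $\phi(p_3^2(w\otimes w))=2\cdot16\cdot(-2)-2\cdot(-2)^2=-72\ne0$.

\smallskip
(3) Write $\nu$ for $[X_\nu]$. Multiplication by $h$ sends
\begin{gather*}
222\mapsto221,\quad33\mapsto32,\quad42\mapsto32+41,\quad411\mapsto41+311,\\
4\mapsto3,\quad22\mapsto21,\quad211\mapsto21+111,\qquad2\mapsto1.
\end{gather*}
These images span $A_5(X)$, $A_3(X)$ and $A_1(X)$.

\smallskip
(4) A basis of $A_*(X)$ consists of the classes
$\langle\alpha\rangle=\sigma_{\delta+\alpha}$, for $\alpha\in\mathbb N^d$ with
$\alpha_1\le d-1$ and $\alpha_{i+1}\le\alpha_i+1$. Multiplication by $h$ raises
one entry by $1$ in all admissible ways. We display the first four entries when
the rest are zero. Define a functional $\phi$ by
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccc}
\alpha&1111&2200&2110&2011&1210&1201&1120&0121&3100&3010&3001\\ \hline
\phi&3&8&-1&-3&-5&-3&3&-3&-7&4&3
\end{array}
$$
and let it be zero on all other basis elements. Then
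$\phi(h\langle\alpha\rangle)=0$ for every $\alpha$. Only the eleven $\alpha$ of
size three supported in the first four places need checking, and the sums are
$$
\begin{array}{llll}
1110\colon\ 3-1-5+3,&1101\colon\ 3-3,&1011\colon\ 3-3,&0111\colon\ 3-3,\\
2100\colon\ -7+8-1,&2010\colon\ 4-1-3,&2001\colon\ 3-3,&0120\colon\ 3-3,\\
3000\colon\ -7+4+3,&1200\colon\ 8-5-3,&0012\colon\ 0.
\end{array}
$$
Raising exponents as in (1), we find
$$
p_4[X]=\langle4000\rangle-\langle2200\rangle,\qquad
p_2^2[X]=\langle4000\rangle+\langle2200\rangle,
$$
where $\langle4000\rangle=0$ if $d=4$. So $\phi((2p_4-3p_2^2)[X])=-40\ne0$.
\end{proof}

\begin{remark}
For $n=2d$, the right side of \eqref{tauX} is also the image of the Todd class
of $SG(d,2d)\subset G_d(2d)$, which is why case (b) of Lemma~\ref{maximal}
applies. The relation between the Lagrangian Grassmannian and the staircase
shape is well known; see for instance \cite{Pu}.
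\end{remark}

\section{Pfaffian ideals}\label{pfaff}

For $2\le2m\le n$, let $B_m(n)$ be the ring defined by the Pfaffians of size
$2m$ of a generic alternating $n\times n$ matrix over $K$, localized at the
homogeneous maximal ideal. It is a complete intersection exactly when $m=1$ or
$n=2m$, see \cite[Theorem~5.1]{KS}.

\begin{theorem}\label{pf}
If $m\ge2$ and $n>2m$, there is $\gamma\in K_0^\m(B_m(n))$ with
$$
\chi(\gamma)=0,\qquad\chi_\infty(\gamma)=\frac{n-2m}{12}.
$$
Consequently $B_m(n)$ is a numerically Roberts ring if and only if it is a
complete intersection.
\end{theorem}

\begin{proof}
Put $r=m-1$. The ring $B_m(n)$ is the affine cone of the projective variety $Y$
of alternating forms of rank at most $2r$ on $K^n$. Let $Y^\circ$ be the smooth
open subset where the rank is $2r$. We construct two planes in $Y^\circ$ with a
common line, and apply Lemma~\ref{RS} to their difference. Assume first that
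$K$ is infinite.

Consider the following globally generated bundles of rank $2r$ on $\PP^2$:
$$
E_1=(\cO\oplus\cO(1))^{\oplus r},\qquad
E_2=T_{\PP^2}(-1)\oplus(\cO\oplus\cO(1))^{\oplus(r-1)}.
$$
Each is a sum of rank two bundles with determinant $\cO(1)$, and so carries a
nondegenerate alternating form with values in $\cO(1)$. Fix a line
$\Lambda\subset\PP^2$. Since $T_{\PP^2}(-1)|_\Lambda\cong\cO\oplus\cO(1)$, we may
identify $E_1|_\Lambda$ with $E_2|_\Lambda$ compatibly with the forms.

As $H^1(E_i(-1))=0$, sections of $E_i|_\Lambda$ extend to $\PP^2$. So the vector
space of pairs of maps $\varphi_i\colon\cO^n\to E_i$ that agree on $\Lambda$
surjects onto each $H^0(E_i)^n$. Failure of surjectivity at a given point is a
condition of codimension $n-2r+1>2$. Hence both maps of a general pair are
surjective. Pulling back the forms, we get two alternating matrices of linear
forms, of constant rank $2r$, that agree on $\Lambda$. They define two planes
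$\Pi_1,\Pi_2\subset Y^\circ$ with a common line, again denoted $\Lambda$.

Coherent sheaves on $Y$ supported in $Y^\circ$ have finite locally free
resolutions. We may therefore set
$\beta=[\cO_{\Pi_1}]-[\cO_{\Pi_2}]\in K^0(Y)$. Then $\chi(Y,\beta)=0$ and
$$
(1-[\cO_Y(-1)])\beta=[\cO_\Lambda]-[\cO_\Lambda]=0.
$$
Let $\gamma$ be given by Lemma~\ref{RS}, and let $T$ be the tangent bundle of
$Y^\circ$. Riemann-Roch for the regular embedding $\Pi_i\subset Y$
\cite[Chapter~18]{Fu} gives
$$
\int\ch(\cO_{\Pi_i})\cap[Y]=\int_{\Pi_i}\td(\Pi_i)\td(T)^{-1}.
$$
The degree of $c_1(T)$ is the same on both planes, since they share a line. By
\eqref{td},
$$
\chi_\infty(\gamma)=\frac1{24}\Bigl(\int_{\Pi_1}s_2(T)-\int_{\Pi_2}s_2(T)\Bigr).
$$

Let $E$ be the rank $2r$ bundle on $Y^\circ$ whose fibre is the quotient of
$K^n$ by the radical of the form. It restricts to $E_i$ on $\Pi_i$. The variety
$Y^\circ$ is open in the bundle of lines in $\wedge^2E^\vee$ over the
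Grassmannian of rank $2r$ quotients of $K^n$. Thus in $K^0(Y^\circ)$,
$$
T=nE-E\otimes E^\vee+(\wedge^2E^\vee)(1)-1.
$$
By \eqref{sums}, up to a polynomial in $c_1(E)$ and $h$, the class $s_2(T)$
equals
$$
\bigl(n-4r+(2r-2)\bigr)s_2(E)=(n-2m)s_2(E).
$$
On both planes $c_1(E)=rh$, while $\int s_2(E_1)=r$ and $\int s_2(E_2)=r-2$.
This gives $\chi_\infty(\gamma)=(n-2m)/12$.

If $K$ is finite, the planes exist over a finite extension $K'$. Push $\beta$
forward along the \'etale map $Y_{K'}\to Y$ and divide by $[K':K]$. This
preserves the hypothesis of Lemma~\ref{RS} and both numbers in its conclusion.
\end{proof}

\begin{remark}
Let $K$ have positive characteristic, with $m\ge2$ and $n>2m$. Since $B_m(n)$
is Cohen-Macaulay, Theorem~\ref{pf} and \cite[Theorem~6.4]{Ku3} show that it
has an $\m$-primary ideal of finite projective dimension whose Hilbert-Kunz
multiplicity differs from its colength.
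\end{remark}

\begin{thebibliography}{ABC}

\bibitem[ABC]{ABC} C.~Araujo, R.~Beheshti, A.-M.~Castravet, K.~Jabbusch,
S.~Makarova, E.~Mazzon, L.~Taylor and N.~Viswanathan, {\em Higher Fano
manifolds}, arXiv:2110.02339.

\bibitem[AC]{AC} C.~Araujo and A.-M.~Castravet, {\em Polarized minimal families
of rational curves and higher Fano manifolds}, Amer. J. Math. {\bf 134} (2012),
87--107.

\bibitem[BH]{BH} A.~Borel and F.~Hirzebruch, {\em Characteristic classes and
homogeneous spaces I, II}, Amer. J. Math. {\bf 80} (1958), 458--538; {\bf 81}
(1959), 315--382.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, {\em Frobenius splitting methods in
geometry and representation theory}, Birkh\"auser, Boston, 2005.

\bibitem[BP]{BP} M.~Brion and P.~Polo, {\em Generic singularities of certain
Schubert varieties}, Math. Z. {\bf 231} (1999), 301--324.

\bibitem[De]{De} M.~Demazure, {\em D\'esingularisation des vari\'et\'es de
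Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974),
53--88.

\bibitem[Fu]{Fu} W.~Fulton, {\em Intersection Theory}, second edition,
Springer-Verlag, Berlin, 1998.

\bibitem[KL]{KL} G.~Kempf and D.~Laksov, {\em The determinantal formula of
Schubert calculus}, Acta Math. {\bf 132} (1974), 153--162.

\bibitem[Ku1]{Ku1} K.~Kurano, {\em A remark on the Riemann-Roch formula on
affine schemes associated with Noetherian local rings}, T\^ohoku Math. J.
{\bf 48} (1996), 121--138.

\bibitem[Ku2]{Ku2} K.~Kurano, {\em On Roberts rings}, J. Math. Soc. Japan
{\bf 53} (2001), 333--355.

\bibitem[Ku3]{Ku3} K.~Kurano, {\em Numerical equivalence defined on Chow groups
of Noetherian local rings}, Invent. Math. {\bf 157} (2004), 575--619.

\bibitem[KS]{KS} K.~Kurano and A.~K.~Singh, {\em Todd classes of affine cones of
Grassmannians}, arXiv:math/0210130.

\bibitem[LM]{LM} J.~M.~Landsberg and L.~Manivel, {\em Legendrian varieties},
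Asian J. Math. {\bf 11} (2007), 341--359.

\bibitem[Ma]{Ma} I.~G.~Macdonald, {\em Symmetric functions and Hall
polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Pu]{Pu} K.~Purbhoo, {\em A marvellous embedding of the Lagrangian
Grassmannian}, J. Combin. Theory Ser. A {\bf 155} (2018), 1--26.

\bibitem[Ro]{Ro} P.~Roberts, {\em The vanishing of intersection multiplicities
of perfect complexes}, Bull. Amer. Math. Soc. (N.S.) {\bf 13} (1985), 127--130.

\bibitem[RS]{RS} P.~Roberts and V.~Srinivas, {\em Modules of finite length and
finite projective dimension}, Invent. Math. {\bf 151} (2003), 1--27.

\bibitem[SW]{SW} W.~Singhof and D.~Wemmer, {\em Parallelizability of homogeneous
spaces, II}, Math. Ann. {\bf 274} (1986), 157--176; erratum, {\bf 276} (1987),
699--700.

\bibitem[TT]{TT} R.~W.~Thomason and T.~Trobaugh, {\em Higher algebraic
$K$-theory of schemes and of derived categories}, The Grothendieck Festschrift
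III, Birkh\"auser, Boston, 1990, 247--435.

\end{thebibliography}
\end{document}
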